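\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Kc}{{\mathcal K}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Dc}{{\mathcal D}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\bs}{\backslash}
\newcommand{\FS}{\omega_{\rm FS}}

\begin{document}

\title[The theorems of Kodaira and Tian on Hilbert manifolds]{Reproducing kernels and the failure of the theorems of Kodaira and Tian on Hilbert manifolds}
\author{Claude}
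\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Kodaira embedding theorem fails in infinite dimensions, even under bounded geometry. There is a complete, locally symmetric K\"ahler Hilbert manifold, with arbitrarily large injectivity radius and with a positive line bundle, which has no holomorphic immersion into any projective space. No positive line bundle on it has a non-zero holomorphic section. Tian's approximation theorem fails already on a ball, where the limits of metrics induced by reproducing kernels are nowhere dense among K\"ahler metrics. It does hold locally, with dimension-free estimates, when the Taylor coefficients of the potential are bounded operators on Hilbert tensor powers.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Belti\c t\u a and Gal\'e proved in \cite{BG11} that every reproducing kernel on a Hermitian vector bundle is the pull-back of a universal kernel, carried by the tautological bundle over the Grassmannian of a Hilbert space. In \cite{BG15} they showed that holomorphic kernels give rise to Griffiths positive curvature. Both results allow infinite-dimensional base manifolds, such as those met in the representation theory of Banach-Lie groups. They are statements about bundles on which a kernel is already given. To know how much of complex geometry the universal kernel accounts for, one needs the converse: does positive curvature produce kernels?

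In finite dimensions it does. By Kodaira's theorem \cite{Ko54}, high powers of a positive line bundle on a compact manifold embed the manifold in projective space. By Tian's theorem \cite{Ti90}, the rescaled pull-backs of the Fubini-Study metric converge to the given K\"ahler metric. Compactness may be replaced by completeness and bounded geometry, if one allows the target to be a projective Hilbert space \cite{MM15}. Some hypothesis of this kind is needed \cite{Oh79}. Since infinite-dimensional manifolds are never compact, bounded geometry is the natural setting for the question there.

The answer turns out to be negative, both globally and locally. We construct a complete K\"ahler Hilbert manifold $X$ with parallel curvature, large injectivity radius and a positive line bundle, such that no positive line bundle on $X$ has a non-zero holomorphic section. Every holomorphic map from $X$ to a projective space, or to a Grassmannian of finite-dimensional subspaces, is constant along an infinite-dimensional foliation (Theorem~\ref{main}). This happens although the images of compact projective manifolds fill a dense subset of $X$. Locally, an arbitrarily small quartic perturbation of the potential of any K\"ahler metric gives a metric which is not a limit of pull-backs (Theorem~\ref{tian}). On the positive side, Theorem~\ref{positive} recovers the local form of Tian's theorem under an operator-theoretic bound on the potential, which is automatic for analytic potentials in finite dimensions.

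Both failures come from the operator $\sum_j\partial^2/\partial z_j^2$, and we owe this mechanism to classical representation theory. The Wallach set of the $n$-dimensional Lie ball has the gap $0<k<(n-2)/2$, see \cite{FK90}, and this gap is responsible for the absence of modular forms below the singular weight. For invariant kernels on infinite-dimensional symmetric domains see \cite{NO98}. The gap only concerns multiples of one line bundle, whereas an embedding might use any other. We exclude the others by building all Hecke correspondences into the fundamental group of $X$. The device is an HNN extension by commensurating elements, in the spirit of \cite{LM21}, combined with the action of trees on infinite-dimensional hyperbolic space from \cite{BIM05}. An earlier instance of scarcity of sections is \cite{Zh03}, where the invariant line bundles on the loop space of the Riemann sphere are shown to have finite-dimensional spaces of sections. The natural K\"ahler metrics there are only weak ones. For metrics induced on finite-dimensional manifolds we refer to \cite{LZ18}.

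The article is organized as follows. Section~\ref{s1} fixes the terminology and gives a differential inequality satisfied by pull-backs of the universal kernel. Section~\ref{s2} deals with the infinite-dimensional Lie ball, and Section~\ref{s3} with the discrete groups that we need. The non-embedding theorem is proved in Section~\ref{s4}. Section~\ref{s5}, which relies only on Section~\ref{s1}, treats local approximation. We do not decide whether $X$ embeds in a Grassmannian of subspaces of infinite dimension and codimension, and we do not claim that the sufficient condition in Theorem~\ref{positive} is necessary.

\section{Positive line bundles and induced forms}\label{s1}

\begin{definition}\normalfont
Let $A$ be a Hermitian holomorphic line bundle on a complex Hilbert manifold. If a local holomorphic frame has squared norm $e^{-\varphi}$, the curvature of $A$ is $\ddb\varphi$. We call $A$ \emph{positive} if its curvature is a strong K\"ahler form, that is, a K\"ahler form which defines the topology of each tangent space. \qed
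\end{definition}

In a local frame, a holomorphic reproducing kernel on $A$ has the form $K(z,w)=(f(z)\mid f(w))$, where $f$ is a holomorphic map into a Hilbert space $\Kc$. If $K$ has no zeros on the diagonal, then $f$ defines a map into $\PP(\Kc)$. Up to conjugation conventions, this is the map by which the universal kernel is pulled back in \cite{BG11}. The metric defined by $K$ has curvature $f^*\FS=\ddb\log\|f\|^2$.

\begin{definition}\normalfont
A $(1,1)$-form on a complex manifold $U$ is \emph{induced} if it equals $k^{-1}f^*\FS$ for some real $k>0$, some Hilbert space $\Kc$ and some holomorphic map $f\colon U\to\PP(\Kc)$. \qed
\end{definition}

Throughout, $\Hc=\ell^2({\mathbb N})$ and $z\cdot w=\sum_jz_jw_j$ is the standard bilinear form. For a real form $\alpha=i\sum a_{ij}\,dz_i\wedge d\bar z_j$ we write $\|\alpha\|$ for the operator norm of $(a_{ij})$. On open subsets of $\C^n$ put
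$$
\Box=\sum_{j=1}^n\partial_j^2,\qquad \Dc\alpha=\sum_{i,j=1}^n\partial_i\bar\partial_ja_{ij},
$$
so that $\Dc(\ddb\varphi)=\Box\bar\Box\varphi$. Direct differentiation gives
\begin{equation}\label{box}
\Box\bar\Box\,|z\cdot z|^2=4n^2,\qquad
\Box\bar\Box\Bigl(\sum c_{ij}z_i\bar z_j\Bigr)^2=4\sum c_{ij}^2
\end{equation}
for constants $c_{ij}$. In particular $\Box\bar\Box\|z\|^4=4n$.

\begin{lemma}\label{ineq}
If $U\subseteq\C^n$ is open, $f\colon U\to\PP(\Kc)$ is holomorphic and $\alpha=f^*\FS$, then $\Dc\alpha\ge-2n\|\alpha\|^2$ at every point of $U$.
\end{lemma}

\begin{proof}
We may assume that the point is $0$. Choose a lift of $f$ of the form $e+G_1(z)+G_2(z)+\cdots$, where $e$ is a unit vector and $G_p$ is homogeneous of degree $p$ with values in $e^\perp$. Then $\|G_1\|^2=\sum a_{ij}(0)z_i\bar z_j$. The part of bidegree $(2,2)$ of the potential $\log(1+\|G_1+G_2+\cdots\|^2)$ is $\|G_2\|^2-\frac12\|G_1\|^4$. By \eqref{box},
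$$
\Dc\alpha(0)=\|\Box G_2\|^2-2\sum a_{ij}(0)^2\ge-2\sum|a_{ij}(0)|^2\ge-2n\|\alpha(0)\|^2. \qedhere
$$
\end{proof}

\section{The infinite-dimensional Lie ball}\label{s2}

Consider the real Hilbert space $V=\R e_{-1}\oplus\R e_0\oplus\ell^2_\R$ with the form
$$
b(x,x)=x_{-1}^2+x_0^2-\sum_{j\ge1}x_j^2.
$$
Orient the $b$-positive planes by projecting them onto $\R e_{-1}\oplus\R e_0$. Let $G$ be the group of bounded invertible operators on $V$ which preserve $b$ and this orientation. The \emph{Lie ball} is
$$
D=\{z\in\Hc\mid \|z\|<1,\ N(z)>0\},\qquad N(z)=1-2\|z\|^2+|z\cdot z|^2 .
$$
The vector $v(z)=\bigl(\frac12(1+z\cdot z),\frac i2(1-z\cdot z),z\bigr)\in V_\C$ is isotropic, and $2b(v(z),\overline{v(z)})=N(z)$. We recall some standard facts; see \cite{Up85}, \cite{Du13} and \cite{La99}.
\begin{itemize}
\item[(a)] The domain $D$ is bounded, convex and circled. The group $G$ acts on it transitively and holomorphically, by $g\,v(z)=j(g,z)\,v(gz)$ with $j(g,\cdot)$ holomorphic and nowhere zero. Hence $N(gz)=|j(g,z)|^{-2}N(z)$.
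\item[(b)] The stabilizer of $0$ is ${\rm SO}(2)\times{\rm O}(\ell^2_\R)$. It acts linearly on $D$.
\item[(c)] The lines $\C v(z)$ form a $G$-equivariant Hermitian line bundle $L$, in which $v(z)$ has squared norm $N(z)$. It is positive, with curvature $\omega_D=-\ddb\log N$. With this metric $D$ is a complete, simply connected symmetric space of bounded nonpositive curvature. We denote its distance by $d$.
\item[(d)] The finite-dimensional Lie ball $D_n=D\cap\C^n$ is totally geodesic. It is homogeneous under $G_n={\rm SO}_0(2,n)$, which we regard as a subgroup of $G$ fixing $e_j$ for $j>n$.
\end{itemize}
We write $r(g)$ for the spectral radius of $g\in G$.

\begin{lemma}\label{displ}
For every $R>0$ there is a constant $C(R)$ such that $r(g)\le C(R)$ whenever $g\in G$ and $d(z,gz)\le R$ for some $z\in D$.
\end{lemma}

\begin{proof}
After conjugating $g$ we may assume that $z=0$. The real and imaginary parts of $g0$ lie in a real plane, so $\kappa g0\in D_2$ for some $\kappa\in{\rm O}(\ell^2_\R)$. As $D_2$ is totally geodesic, $\kappa g0=h0$ with $h$ in a compact subset of $G_2$ that depends only on $R$. The operator $h^{-1}\kappa g$ fixes $0$ and is therefore orthogonal. Thus $r(g)\le\|g\|=\|h\|$.
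\end{proof}

The next statement is the classical bound by the singular weight. We give the proof, since we need it for real weights and arbitrary flat twists.

\begin{lemma}\label{vanish}
Let $n\ge3$ and let $\Delta\subset G_n$ be a torsion-free cocompact lattice. Let $A$ be a holomorphic line bundle on $\Delta\bs D_n$ with $c_1(A)=k\,c_1(L)$ in real cohomology. If $A$ has a non-zero holomorphic section, then $k=0$ or $k\ge(n-2)/2$.
\end{lemma}

\begin{proof}
By the $\partial\bar\partial$-lemma, $A$ has a metric with curvature $k\omega_D$. Its pull-back to the convex domain $D_n$ has a holomorphic frame of squared norm $N^k$. So the squared norm of the section is a $\Delta$-invariant function $u=|F|^2N^k$, with $F$ holomorphic. For $g\in G_n$ we have
$$
u(gz)N(z)^{-k}=|F_g(z)|^2,\qquad F_g(z)=F(gz)\,j(g,z)^{-k},
$$
with any branch of the power. The integral $c=\int_{\Delta\bs G_n}u(gz)\,dg$ is positive, and it is independent of $z$ because $G_n$ is transitive. Therefore
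$$
cN(z)^{-k}=\int_{\Delta\bs G_n}|F_g(z)|^2\,dg .
$$
Since $\Delta\bs G_n$ is compact, we may differentiate under the integral. It follows that $\partial_1\bar\partial_1N^{-k}$ and $\Box\bar\Box N^{-k}$ are nonnegative at $0$. The first of these numbers is $2k$. The part of bidegree $(2,2)$ of $N^{-k}$ is $2k(k+1)\|z\|^4-k|z\cdot z|^2$, so by \eqref{box} the second is $4nk(2k+2-n)$.
\end{proof}

\section{Arithmetic groups and actions on trees}\label{s3}

\subsection{A tower of lattices}

Let $\F={\mathbb Q}(\sqrt2)$ and $\Oc={\mathbb Z}[\sqrt2]$. With respect to the vectors $2^{1/4}e_{-1},2^{1/4}e_0,e_1,e_2,\dots$ the form $b$ reads
$$
\sqrt2\,(x_{-1}^2+x_0^2)-\sum_{j\ge1}x_j^2,
$$
and its Galois conjugate is negative definite. Let $G_n(\F)$ consist of the elements of $G_n$ whose matrix in this basis has entries in $\F$. Fix an integer $m\ge3$, and let $\Gamma_n$ consist of those whose matrix has entries in $\Oc$ and is congruent to the identity modulo $m$. Put $\Gamma=\bigcup_{n\ge3}\Gamma_n$.

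The group $\Gamma_n$ is a cocompact lattice in $G_n$, and $\Gamma_n\cap g^{-1}\Gamma_ng$ has finite index in $\Gamma_n$ for every $g\in G_n(\F)$; see \cite{BHC62}, \cite{Bo63}. Moreover $G_n(\F)$ is dense in $G_n$, since Cayley transforms of $\F$-rational elements of the Lie algebra are dense in a neighborhood of the identity.

\begin{lemma}\label{arith}
If $\gamma\in\Gamma$ and $\gamma\ne1$, then $r(\gamma)\ge m-1$. In particular $\Gamma$ is torsion-free.
\end{lemma}

\begin{proof}
Let $\gamma\in\Gamma_n$ with $r(\gamma)<m-1$, and let $\gamma'$ be the Galois conjugate matrix. It preserves a definite form, so its eigenvalues have modulus one. If $\lambda$ is an eigenvalue of $\gamma$, then $(\lambda-1)/m$ is an algebraic integer. Each of its conjugates is an eigenvalue of $(\gamma-1)/m$ or of $(\gamma'-1)/m$, and so has modulus less than one. Hence $\lambda=1$. Thus $\gamma$ and $\gamma'$ are unipotent. As $\gamma'$ is also semisimple, $\gamma'=1$ and $\gamma=1$.
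\end{proof}

\subsection{Adjoining the Hecke correspondences}

\begin{definition}\normalfont
Let $\Lambda$ be the multiple HNN extension of $\Gamma$ with one stable letter $t_g$ for each $g\in\bigcup_nG_n(\F)$, and with the relations
$$
t_g\gamma t_g^{-1}=g\gamma g^{-1}\qquad(\gamma\in\Gamma\cap g^{-1}\Gamma g).
$$
Let $\pi\colon\Lambda\to G$ be the homomorphism which is the identity on $\Gamma$ and sends $t_g$ to $g$. \qed
\end{definition}

By \cite{Se80}, $\Gamma$ is a subgroup of $\Lambda$, and $\Lambda$ acts without inversions on a tree with vertex set $T=\Lambda/\Gamma$. This set is countably infinite. We denote by $x_0$ the vertex $\Gamma$ and by $d_T$ the distance in the tree.

\begin{lemma}\label{finite}
Every orbit of $\Gamma_n$ in $T$ is finite.
\end{lemma}

\begin{proof}
Consider the set of $h\in\Lambda$ with the following property: for every $n$ there are a subgroup $\Delta\subseteq\Gamma_n$ of finite index and an integer $n'$ such that $h^{-1}\Delta h\subseteq\Gamma_{n'}$. This set is closed under products and contains $\Gamma$. It contains $t_g^{\pm1}$, because $g$ commensurates $\Gamma_{n'}$ for all large $n'$. So it is all of $\Lambda$. Finally, a subgroup $\Delta$ as above fixes the vertex $h\Gamma$.
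\end{proof}

We now identify $T\setminus\{x_0\}$ with the set of positive integers, so that $V$ has a basis vector $e_x$ for each vertex $x\ne x_0$. The following construction is taken from \cite{BIM05}.

\begin{lemma}\label{tree}
There is a homomorphism $\sigma\colon\Lambda\to G$ with these properties.
\begin{itemize}
\item[(i)] If $\gamma\in\Gamma$, then $\sigma(\gamma)$ acts on $D$ by permuting the coordinates, in the way that $\gamma$ permutes $T\setminus\{x_0\}$.
\item[(ii)] If $h\in\Lambda$ fixes no vertex, then $r(\sigma(h))\ge m$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\xi_{x_0}=e_0$ and $\xi_x=m\,\xi_{x'}+\sqrt{m^2-1}\,e_x$, where $x'$ is the neighbor of $x$ in the direction of $x_0$. Induction on the distance to $x_0$ gives $b(\xi_x,\xi_y)=m^{d_T(x,y)}$. The vectors $\xi_x$ form an algebraic basis of the space $W$ of finitely supported vectors orthogonal to $e_{-1}$. So $\sigma(h)\xi_x=\xi_{hx}$ defines an action of $\Lambda$ on $W$ which preserves $b$. For $w\in W$ we have $\|w\|^2=2b(w,e_0)^2-b(w,w)$, whence
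$$
\|\sigma(h)w\|^2=2b(w,\xi_{h^{-1}x_0})^2-b(w,w).
$$
Thus $\sigma(h)$ is bounded. Extend it to $V$ by continuity and by $\sigma(h)e_{-1}=e_{-1}$. Since $b(\sigma(h)e_0,e_0)>0$, we have $\sigma(h)\in G$.

If $\gamma$ fixes $x_0$, then $\sigma(\gamma)e_0=e_0$ and $\sigma(\gamma)e_x=e_{\gamma x}$, which gives (i). If $h$ fixes no vertex, it translates along an axis, so $d_T(x_0,h^px_0)\ge p$ for $p\ge1$. Then $\|\sigma(h)^p\|\ge b(\sigma(h)^pe_0,e_0)\ge m^p$, which gives (ii).
\end{proof}

Let $\Lambda$ act on $D\times D$ by $h(z,y)=(\pi(h)z,\sigma(h)y)$.

\begin{proposition}\label{quot}
Let $R>0$ and suppose that $m-1>C(2R)$. Then $X=\Lambda\bs(D\times D)$ is a connected, separable, complete, locally symmetric K\"ahler Hilbert manifold. It has bounded nonpositive curvature and injectivity radius at least $R$. Its K\"ahler form is the curvature of a positive line bundle $\Lc$.
\end{proposition}

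\begin{proof}
Let $h\ne1$. If $h$ fixes a vertex, it is conjugate in $\Lambda$ to a non-trivial element of $\Gamma$, and $r(\pi(h))\ge m-1$ by Lemma~\ref{arith}. Otherwise $r(\sigma(h))\ge m$ by Lemma~\ref{tree}. In both cases Lemma~\ref{displ} shows that $h$ moves every point of $D\times D$ by more than $2R$. So the quotient map is a covering onto a Hausdorff manifold, and it is injective on balls of radius $R$. The assertions about the metric follow from (c) in Section~\ref{s2} and the Cartan-Hadamard theorem \cite{La99}. The Hermitian bundle $L\boxtimes L$ is equivariant under $G\times G$, and it descends to $\Lc$.
\end{proof}

\section{The non-embedding theorem}\label{s4}

Keep the setting of Proposition~\ref{quot}. Let $n\ge3$, let $\Delta\subseteq\Gamma_n$ have finite index, and let $y\in D$ be fixed by $\sigma(\Delta)$. Then $z\mapsto(z,y)$ induces a holomorphic immersion of a compact manifold,
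$$
\iota_{\Delta,y}\colon\Delta\bs D_n\to X.
$$
By Lemmas~\ref{finite} and \ref{tree}(i), such a subgroup $\Delta$ exists for every $n$ and every finitely supported $y\in D$.

\begin{lemma}\label{slope}
For every holomorphic line bundle $A$ on $X$ there is a real number $k(A)$ such that
$$
\iota_{\Delta,y}^*\,c_1(A)=k(A)\,c_1(L)\quad\text{in }H^2(\Delta\bs D_n,\R)
$$
for all $n$, $\Delta$ and $y$ as above.
\end{lemma}

\begin{proof}
Fix $n$ and put $\iota=\iota_{\Gamma_n,0}$. The group $\sigma(\Delta)$ acts linearly, so it fixes $sy$ for $0\le s\le1$. Hence $\iota_{\Delta,y}$ is homotopic to $\iota\circ p$, where $p\colon\Delta\bs D_n\to\Gamma_n\bs D_n$ is the natural covering. It therefore suffices to compute $\iota^*c_1(A)$. Let $\eta$ be its harmonic representative, regarded as a form on $D_n$.

Take $g\in G_n(\F)$ and put $\Delta=\Gamma_n\cap g^{-1}\Gamma_ng$. Then $g$ induces a second locally isometric covering $p_g\colon\Delta\bs D_n\to\Gamma_n\bs D_n$. In $\Lambda$ we have $t_g\Delta t_g^{-1}\subseteq\Gamma_n$, so $\sigma(\Delta)$ fixes $y=\sigma(t_g)^{-1}0$. Since $t_g(z,y)=(gz,0)$, we get $\iota\circ p_g=\iota_{\Delta,y}$. Thus $\iota\circ p_g$ is homotopic to $\iota\circ p$. The forms $g^*\eta$ and $\eta$ are then harmonic and cohomologous on the compact manifold $\Delta\bs D_n$, so they are equal.

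By density, $\eta$ is invariant under $G_n$. At $0$, invariance under ${\rm SO}(2)$ forces it to have type $(1,1)$. As ${\rm SO}(n)$ acts irreducibly on $\C^n$, the form $\eta$ is a multiple of $\omega_D$. So $\iota^*c_1(A)=k_nc_1(L)$ for some real $k_n$. Pulling this back to $\Gamma_3\bs D_3$, where $c_1(L)\ne0$, we find $k_n=k_3$.
\end{proof}

\begin{theorem}\label{main}
For every $R>0$ there is a connected, separable, complete, locally symmetric K\"ahler Hilbert manifold $X$, of bounded curvature and of injectivity radius at least $R$, whose K\"ahler form is the curvature of a positive line bundle $\Lc$, and which has the following properties.
\begin{itemize}
\item[(i)] No positive line bundle on $X$ has a non-zero holomorphic section. In particular no power $\Lc^k$, $k\ge1$, carries a non-zero holomorphic reproducing kernel.
\item[(ii)] Every holomorphic map from $X$ to the projective space of a complex Banach space, or to the Grassmannian of $p$-dimensional subspaces of a Hilbert space with $p<\infty$, is constant along the leaves of a fixed holomorphic foliation with infinite-dimensional leaves. In particular it is nowhere an immersion and nowhere locally injective.
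\end{itemize}
\end{theorem}

\begin{proof}
Take $X$ and $\Lc$ from Proposition~\ref{quot}, with the foliation by the images of the sets $D\times\{y\}$.

We claim that a holomorphic line bundle $A$ with $k(A)\ne0$ has no non-zero holomorphic section. Let $s$ be a section, let $y\in D$ be finitely supported, and let $n>\max\{2,\,2k(A)+2\}$. Choose $\Delta\subseteq\Gamma_n$ of finite index with $\sigma(\Delta)y=y$. By Lemmas~\ref{slope} and \ref{vanish}, $\iota_{\Delta,y}^*s=0$. So the pull-back of $s$ to $D\times D$ vanishes on $D_n\times\{y\}$. These sets have dense union, whence $s=0$.

If $A$ is positive, then so is $\iota_{\Gamma_3,0}^*A$. Hence $k(A)>0$, and (i) follows.

For (ii), the Pl\"ucker embedding reduces the matter to a holomorphic map $f\colon X\to\PP(E)$, with $E$ a Banach space. The elements of $E^*$ give sections of $A=f^*\Oc(1)$ without common zeros, so $k(A)=0$ by the claim. On the compact K\"ahler manifold $\Delta\bs D_n$, an effective divisor with zero real class is empty. So each of these sections pulls back under $\iota_{\Delta,y}$ either to zero or to a nowhere vanishing section. Their ratios are then constant, and so is $f\circ\iota_{\Delta,y}$. Thus the lift of $f$ is constant on $D_n\times\{y\}$ for all $n$ and all finitely supported $y$. By continuity it does not depend on the first variable.
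\end{proof}

\begin{remark}\normalfont
(1) Let $K$ be a holomorphic reproducing kernel on a vector bundle of finite rank over $X$, with $K(x,x)$ invertible for all $x$. By (ii), its classifying map is constant on the leaves, so the curvature of the metric defined by $K$ vanishes along them.

(2) The images of the maps $\iota_{\Delta,y}$ have dense union in $X$, and $\Lc$ is ample on each $\Delta\bs D_n$. The obstruction is therefore not visible on any one of these manifolds.

(3) The simpler manifold $\Gamma\bs D$ already satisfies $H^0(\Gamma\bs D,L^k)=0$ for all $k\ge1$, by Lemma~\ref{vanish}. The second factor and the group $\Lambda$ serve to dispose of all the other line bundles. \qed
\end{remark}

\section{Local approximation by reproducing kernels}\label{s5}

Write $B_\rho$ for the open ball of radius $\rho$ about $0$ in $\Hc$. For a bounded form $\omega$ on $B_\rho$ put
$$
{\rm dist}_\rho(\omega)=\inf\Bigl\{\sup_{B_\rho}\|\omega-\alpha\|\ \Big|\ \alpha\text{ is an induced form on }B_\rho\Bigr\}.
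$$
For a smooth K\"ahler form in finite dimensions, the corresponding number is zero on small balls, by Tian's theorem.

\subsection{The obstruction}

Let $\chi$ be the probability density on $\C^n$ proportional to $(1-\|z\|^2/\rho^2)_+^3$. For a smooth real $(1,1)$-form $\alpha$ defined near the closed ball of radius $\rho$ in $\C^n$, put
$$
\ell(\alpha)=n^{-2}\int\chi\,\Dc\alpha .
$$
The point is that this functional is bounded uniformly in $n$.

\begin{lemma}\label{func}
We have $|\ell(\alpha)|\le\dfrac{2(n+3)}{n\rho^2}\,\sup\|\alpha\|$.
\end{lemma}

\begin{proof}
Regard $\chi$ as a function of $t=\|z\|^2$, so that $\chi'\le0\le\chi''$ and $\partial_i\bar\partial_j\chi=\chi''\bar z_iz_j+\chi'\delta_{ij}$. Two integrations by parts give
$$
n^2|\ell(\alpha)|\le\sup\|\alpha\|\int(t\chi''-n\chi').
$$
Lebesgue measure projects to a multiple of $t^{n-1}dt$. Hence $\int t\chi''=-n\int\chi'$, and
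$$
-\int\chi'=\frac3{\rho^2}\,\frac{{\rm B}(n,3)}{{\rm B}(n,4)}=\frac{n+3}{\rho^2},
$$
where ${\rm B}$ is the beta function.
\end{proof}

\begin{theorem}\label{tian}
Let $\omega$ be a smooth K\"ahler form near $0$ in $\Hc$. There are $r>0$ and a quadratic form $Q(z)=\sum_jc_jz_j^2$, with $|c_j|=1$, such that
$$
{\rm dist}_\rho\bigl(\omega-\delta\,\ddb|Q|^2\bigr)\ge2\delta\rho^2\qquad(\delta>0,\ 0<\rho\le r).
$$
If $\omega=\ddb\|z\|^2$, one can take $Q(z)=z\cdot z$.
\end{theorem}

\begin{proof}
Choose $r$ and $C$ so that $\|\omega\|\le C$ and $|\partial_j\bar\partial_ja_{jj}|\le C$ on $B_r$ for all $j$, where $a_{ij}$ are the coefficients of $\omega$. Split the coordinates into finite blocks $I_\nu$ of sizes $n_\nu\to\infty$, and choose a dense sequence $(\rho_\nu)$ in $(0,r)$.

Fix $\nu$ and restrict all forms to the subspace $\C^{I_\nu}$. In the coordinates $e^{i\theta_j}z_j$, the expression $\Dc\omega$ becomes
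$$
\sum_{p,q\in I_\nu}e^{-2i(\theta_p-\theta_q)}\,\partial_p\bar\partial_qa_{pq}.
$$
Its mean over the angles $\theta_j$ is $\sum_p\partial_p\bar\partial_pa_{pp}$, which is at most $Cn_\nu$. So the angles can be chosen in such a way that the functional $\ell_\nu$, formed in these coordinates with radius $\rho_\nu$, satisfies $\ell_\nu(\omega)\le C/n_\nu$. For the flat form any angles will do. Put $c_j=e^{2i\theta_j}$ for $j\in I_\nu$. This defines $Q$, and $\ell_\nu(\ddb|Q|^2)=4$ by \eqref{box}.

Now let $\alpha=k^{-1}f^*\FS$ be within $\varepsilon<\infty$ of $\omega-\delta\,\ddb|Q|^2$ on $B_\rho$. Then $M=\sup_{B_\rho}\|\alpha\|$ is finite. If $\rho_\nu<\rho$, Lemmas~\ref{ineq} and \ref{func} give
\begin{equation}\label{key}
-\frac{2kM^2}{n_\nu}\le\ell_\nu(\alpha)\le\frac C{n_\nu}-4\delta+\frac{2(n_\nu+3)}{n_\nu\rho_\nu^2}\,\varepsilon .
\end{equation}
Letting $\nu\to\infty$ along a subsequence with $\rho_\nu\uparrow\rho$, we obtain $\varepsilon\ge2\delta\rho^2$.
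\end{proof}

\begin{corollary}
Consider the smooth K\"ahler forms $\omega$ on $B_\rho$ which are bounded above and below by positive multiples of $\ddb\|z\|^2$, with the topology of uniform convergence. The uniform limits of induced forms make up a closed, nowhere dense subset of this set.
\end{corollary}

\begin{proof}
The set $\{{\rm dist}_\rho=0\}$ is closed. Since $\|\ddb|Q|^2\|\le4\|z\|^2$, the forms in Theorem~\ref{tian} belong to the set under consideration for small $\delta$, and they tend to $\omega$ as $\delta\to0$. They are not limits of induced forms on small balls, hence not on $B_\rho$.
\end{proof}

\begin{remark}\normalfont
The argument is quantitative in finite dimensions. Let $n\ge6$ and $\rho<1/2$, and suppose that $k^{-1}f^*\FS$ is within $\rho^2$ of $\ddb(\|z\|^2-|z\cdot z|^2)$ on the ball of radius $\rho$ in $\C^n$. Then \eqref{key} holds with $C=0$, $\delta=1$ and $M\le2$, for radii tending to $\rho$. It gives $k\ge n/8$. \qed
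\end{remark}

One might hope to retain at least the uniform approximation of potentials, which in finite dimensions follows from Demailly's theorem \cite{De92}. This fails too.

\begin{proposition}
Let $u(z)=\|z\|^2-|z\cdot z|^2$. If $k>0$ and $f\colon B_{3\rho}\to\Kc$ is holomorphic, with $|k^{-1}\log\|f\|^2-u|\le\varepsilon$ on $B_{3\rho}$, then $\varepsilon\ge\rho^4/2$.
\end{proposition}

\begin{proof}
We may assume that $\varepsilon$ is finite, so that $S=\sup\|f\|<\infty$. On $\C^n$ write $f=\sum f_\beta z^\beta$. Let $E_1$ be the mean over the points $\rho n^{-1/2}(e^{i\theta_1},\dots,e^{i\theta_n})$, and let $E_2$ be the mean over the points $\rho n^{-1/2}e^{i\theta}(\pm1,\dots,\pm1)$. Then
$$
E_1\|f\|^2=\sum_\beta\|f_\beta\|^2(\rho^2/n)^{|\beta|}.
$$
With respect to $E_2$, a square-free monomial is orthogonal to all other monomials. So the square-free terms of this sum add up to at most $E_2\|f\|^2$. By Cauchy's estimate, the terms with $\beta_j\ge2$ add up to at most $\frac14E_1\|z_j^2\partial_j^2f\|^2\le S^2/n^2$. Hence
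$$
E_1\|f\|^2\le E_2\|f\|^2+S^2/n .
$$
Now $E_1u=\rho^2-\rho^4/n$, while $u=\rho^2-\rho^4$ on the support of $E_2$. By Jensen's inequality,
$$
e^{k(\rho^2-\rho^4/n-\varepsilon)}\le e^{k(\rho^2-\rho^4+\varepsilon)}+S^2/n,
$$
and it remains to let $n\to\infty$.
\end{proof}

\subsection{A dimension-free form of Tian's theorem}

The polynomial $|z\cdot z|^2$ is bounded on the unit ball, but its coefficient, as an operator on the Hilbert tensor product $\C^n\otimes\C^n$, has norm $n$. Once this kind of growth is excluded, local approximation holds in every dimension.

\begin{theorem}\label{positive}
Let $h$ be holomorphic near $0$ in a complex Hilbert space $\Hc_0$, and let
$$
\varphi(z)=2\,{\rm Re}\,h(z)+\sum_{p,q\ge1}(A_{pq}z^{\otimes p}\mid z^{\otimes q}).
$$
Assume that $A_{pq}\colon\Hc_0^{\otimes p}\to\Hc_0^{\otimes q}$ are bounded operators between Hilbert tensor powers, with $A_{qp}=A_{pq}^*$, $\|A_{pq}\|\le C^{p+q}$ and $A_{11}\ge2a>0$. Then there are $\rho>0$ and holomorphic reproducing kernels $K_k$, for all large integers $k$, on the part of the ball $\|z\|<\rho$ where $h$ is defined, such that
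$$
k^{-1}\log K_k(z,z)-\varphi(z)=O(k^{-2})
$$
uniformly, together with all derivatives. The radius and the implied constants depend only on $a$ and $C$ and on the order of the derivative.
\end{theorem}

\begin{proof}
Multiplying the kernels by $e^{kh(z)+k\overline{h(w)}}$, we may assume that $h=0$. Put $\varphi(z,w)=\sum(A_{pq}z^{\otimes p}\mid w^{\otimes q})$ and
$$
\Psi(t)=at-(1+C^2/a)\sum_{p\ge2}(4C^2t)^p .
$$
We claim that the kernel $\varphi(z,w)-\Psi((z\mid w))$ is positive definite on the ball of radius $1/(2C)$. Given finitely many points $z_\nu$ of this ball and scalars $c_\nu$, put $x_p=\sum_\nu c_\nu z_\nu^{\otimes p}$ and $Y=\sum_{p\ge2}C^p\|x_p\|$. By the Cauchy-Schwarz inequality, $Y^2\le\sum_{p\ge2}(2C)^{2p}\|x_p\|^2$. Therefore
$$
\begin{aligned}
\sum_{p,q}(A_{pq}x_p\mid x_q)&\ge2a\|x_1\|^2-2C\|x_1\|Y-Y^2\\
&\ge a\|x_1\|^2-(1+C^2/a)\sum_{p\ge2}(2C)^{2p}\|x_p\|^2,
\end{aligned}
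$$
which proves the claim.

Since $\Psi'(0)>0$, the function $\Psi(|\zeta|^2)$ is strictly subharmonic near a closed disc $|\zeta|\le2\rho$ in $\C$, with $2\rho<1/(2C)$. Extend its curvature form to a rotation invariant area form on $\PP^1$ with integral class. It is the curvature of a rotation invariant metric on a positive line bundle, whose weight on the disc is $\Psi(|\zeta|^2)$. The monomials are orthogonal, so the Bergman kernel of the $k$-th power of this bundle is $S_k(\zeta\bar\eta)$, for a polynomial $S_k$ with nonnegative coefficients. By the Bergman kernel expansion \cite{Ze98}, there is a constant $c>0$ such that
$$
S_k(|\zeta|^2)\,e^{-k\Psi(|\zeta|^2)}=ck\,(1+O(k^{-1}))
$$
on the disc, with all derivatives. For a smooth radial function, the derivatives of order $j$ in $t=|\zeta|^2$ are controlled by those of order at most $2j$ in $\zeta$ and $\bar\zeta$. So
$$
k^{-1}\log\bigl(S_k(t)/(ck)\bigr)-\Psi(t)=O(k^{-2})
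$$
on $[0,\rho^2]$, with all derivatives. Finally put
$$
K_k(z,w)=(ck)^{-1}\,S_k\bigl((z\mid w)\bigr)\,\exp\bigl(k\varphi(z,w)-k\Psi((z\mid w))\bigr).
$$
This kernel is holomorphic in $z$ and antiholomorphic in $w$. It is positive definite by the claim and the Schur product theorem. The difference $k^{-1}\log K_k(z,z)-\varphi(z)$ is the function just estimated, evaluated at $t=\|z\|^2$.
\end{proof}

\end{document}
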